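\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dtv}{\mathrm{d_{TV}}}

\title{Parity, Hypercubes, and Limits for Spectrum Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two lower bounds of Jin, Musco, Sidford, and Singh
[COLT 2023]. The first says that the spectra of two graphs can be $\e$ apart
in Wasserstein-1 distance while all of their moments agree up to a factor
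$1\pm 2^{-\Omega(1/\e)}$. The second says that estimating a spectrum to
accuracy $\e$ from randomly started walks takes $2^{\Omega(1/\e)}$ steps. We
obtain both by comparing the $\ell$-dimensional hypercube with two copies of
the folded cube. The only probability estimate about these graphs that takes
an argument is that a random word on $\ell$ letters, of any length, uses every
letter an odd number of times with probability at most $2^{1-\ell}$. The proof
is self-contained and improves the constants in both theorems.
\end{abstract}

\section{Introduction}

The \emph{spectral density} of a symmetric matrix is the uniform distribution
on its eigenvalues, counted with multiplicity. In \emph{spectral density
estimation}, we want a distribution within $\e$ of it in Wasserstein-1
distance. When the output is a sorted list of approximate eigenvalues, this
means that the entries of the list are off by at most $\e$ on average. This
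paper is about the information needed for this task when the matrix is the
normalized adjacency matrix of a graph.

\subsection{Estimating the Spectrum of a Graph}

Kong and Valiant \cite{KV17} showed that a distribution on $[-1,1]$ is
determined to accuracy $\e$ by its first $O(1/\e)$ moments, if each is known
to within $2^{-O(1/\e)}$. The moments of a graph's spectral density are return
probabilities of its random walk. Cohen-Steiner, Kong, Sohler, and Valiant
\cite{CKSV18} used these two facts to estimate the spectrum of a graph of any
size from $2^{O(1/\e)}$ random walk steps.

Jin, Musco, Sidford, and Singh \cite{JMSS23} proved that the exponential is
needed, both in the accuracy of the moments and in the number of steps. They
compare cycles of length $\ell$ with cycles of length $2\ell$, where
$\ell=\Theta(1/\e)$. A walk goes around a cycle too easily, so they take
exponentially many cycles and overlay a weighted complete graph that keeps
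interrupting the walk. They then compute the modified spectra and bound the
low and high moments by separate arguments. For random walks, they build a
step-by-step coupling that follows the interruptions and labels the nodes as
they are reached.

Two later papers strengthen the random walk bound, with more involved proofs.
Peng, Wang, Yang, and Yang \cite{PWYY26} prove a $2^{\Omega(\e^{-1/6})}$ bound
for unweighted graphs, using products of cycles with random regular graphs.
Li, Liao, and Yang \cite{LLY26} prove a $2^{\Omega(1/\e)}$ bound for
unweighted graphs that holds even for adaptive local queries. Their graphs are
quotients of the hypercube by random self-dual codes of Types I and II, and
their analysis counts Lagrangian subspaces of a quadratic space over $\F_2$.
These proofs leave a natural question.

\begin{question}\label{q:main}
Can both lower bounds of \cite{JMSS23} be read off from one explicit pair of
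graphs, using a single elementary estimate?
\end{question}

\subsection{Our Contributions}

We show that they can. Our first result is the moment lower bound.

\begin{theorem}\label{thm:mom}
Let $0<\e\le 1/4$. There are weighted graphs $G_1,G_2$
(Definition~\ref{def:pad}) whose spectral densities $p_1,p_2$ satisfy the
following.
\begin{itemize}
\item $W_1(p_1,p_2)\ge\e$.
\item For some $\delta\le 4\cdot 2^{-1/(2\e)}$ and every integer $j\ge1$, the
$j$-th moments obey
\[ m_j(p_1)\le m_j(p_2)\le(1+\delta)\,m_j(p_1). \]
\end{itemize}
\end{theorem}

This implies the first main theorem of \cite{JMSS23}, which has the same range
of $\e$ and relative error $\delta\le16\cdot2^{-1/(4\e)}$. Our second result
is the random walk lower bound.

\begin{theorem}\label{thm:walk}
Let $0<\e<1/2$ and $m,T\ge1$. Suppose an algorithm sees the transcript of $m$
independent random walks of length $T$, started at uniformly random nodes.
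Suppose that on every simple, unweighted, regular graph, with probability
greater than $3/4$, its output is within $\e$ of the spectral density in
Wasserstein-1 distance. Then
\[ mT>\tfrac14\cdot2^{1/(4\e)}. \]
\end{theorem}

This implies the second main theorem of \cite{JMSS23}, which has the constant
$\frac1{16}$ and requires the algorithm to handle weighted graphs as well.

The idea is to use a graph in which the informative event is exponentially
rare from the start. Identifying antipodal nodes of the $\ell$-dimensional
hypercube removes every other eigenvalue level, which moves the spectral
density by at least $1/\ell$. The only new closed walks are those that joined
a node to its antipode. At any given time, a random walk is at the antipode of
its starting point with probability at most $2^{1-\ell}$. This one inequality
bounds the difference between the $j$-th moments for all $j$ at once, and a
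union bound over pairs of times turns it into Theorem~\ref{thm:walk}. We need
no overlaid graph, no random ensemble of codes or graphs, and no distinction
between short and long walks.

\paragraph{Earlier ideas used here.}
The plan of comparing a two-fold cover with two copies of its base comes from
\cite{JMSS23}. So do the padding by isolated nodes in Section~\ref{sec:mom}
and the use of a coupling with random labels in Section~\ref{sec:walk}. The
closest construction to ours is that of \cite{LLY26}. They already use
hypercube quotients for this problem, and they separate spectra as we do in
Lemma~\ref{lem:spec}: one spectrum lies on a lattice, and half of the other
lies midway between lattice points. They also draw the antipodal quotient of
the 3-cube to illustrate their definition. The spectra of the cube and the
folded cube are classical \cite{BCN89,Dia88}. Our contribution is the
observation that this one fixed quotient, together with the parity estimate in
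Lemma~\ref{lem:odd}, proves both theorems. None of the cited results is needed
in the proofs below.

\subsection{Scope and Open Problems}

Like the theorem of \cite{JMSS23} that it reproves, Theorem~\ref{thm:walk} is
about non-adaptive walks. Our argument needs the steps to be uniformly random,
so it does not recover the adaptive bound of \cite{LLY26}. It would be
interesting to find an equally short proof of that bound. We also do not
determine the best constant in the exponent of either theorem.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation and proves two lemmas about cubes.
Section~\ref{sec:mom} deduces Theorem~\ref{thm:mom} from them, and
Section~\ref{sec:walk} deduces Theorem~\ref{thm:walk}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and spectra.}
A weighted graph on $n$ nodes is given by a symmetric nonnegative matrix
$\tilde A$, with self-loops on the diagonal. If $D$ is the diagonal matrix of
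its row sums, the normalized adjacency matrix is $A=D^{-1/2}\tilde AD^{-1/2}$
and the random walk has transition matrix $D^{-1}\tilde A$. The two matrices
coincide for every graph in this paper. The spectral density $p$ of a graph
$G$ is that of $A$, and its $j$-th moment is
\[ m_j(G)=m_j(p)=\tfrac1n\operatorname{tr}(A^j). \]
This is the probability that a $j$-step walk from a uniformly random node ends
where it began.

\paragraph{Distances.}
The Wasserstein-1 distance $W_1(p,q)$ is the minimum of $\mathbb{E}|X-Y|$ over
couplings of $X\sim p$ and $Y\sim q$. For graphs, $W_1$ refers to their
spectral densities. The total variation distance $\dtv$ between two
distributions is the largest difference between the probabilities that they
give to an event. It is at most $\mathbb{P}[X\ne Y]$ for any coupling $(X,Y)$
of the two.

\paragraph{Access model.}
The nodes carry the labels $1,\dots,n$ in an arbitrary order. A walk of length
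$T$ visits $T+1$ nodes, counting its start. The \emph{transcript} of $m$ walks
lists the labels visited by each walk, in order. The algorithm may be
randomized and may know $n$.

\paragraph{Cubes and folded cubes.}
Let $e_1,\dots,e_\ell$ be the standard basis of $\F_2^\ell$. A list of
\emph{generators} $g_1,\dots,g_\ell\in\F_2^\ell$ defines a graph on
$\F_2^\ell$ with $\tilde A(x,y)=|\{i:x+g_i=y\}|$. A random walk step in this
graph picks a uniformly random \emph{letter} $i\in\{1,\dots,\ell\}$ and adds
$g_i$ to the current node.

\begin{definition}\label{def:cubes}
For $\ell\ge2$, let $Q_\ell$ and $H_\ell$ be the graphs on $\F_2^\ell$ with
generators
\[
Q_\ell:\ \ e_1,\dots,e_{\ell-1},\ e_\ell,
\qquad\qquad
H_\ell:\ \ e_1,\dots,e_{\ell-1},\ e_1+\dots+e_{\ell-1}.
\]
\end{definition}

Here $Q_\ell$ is the hypercube, and $H_\ell$ consists of two copies of the
folded cube, that is, of $Q_\ell$ with antipodal nodes identified. For
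$\ell\ge3$ each list consists of distinct nonzero vectors, so both graphs are
simple, unweighted, and $\ell$-regular.

\begin{lemma}[Eigenvalues]\label{lem:spec}
Let $\Lambda=1+\frac4\ell\mathbb{Z}$. All eigenvalues of $H_\ell$ lie in
$\Lambda$, and half of the eigenvalues of $Q_\ell$ are at distance $2/\ell$
from $\Lambda$. Consequently, $W_1(Q_\ell,H_\ell)\ge1/\ell$.
\end{lemma}

\begin{proof}
The functions $\chi_s(x)=(-1)^{s\cdot x}$, for $s\in\F_2^\ell$, form an
orthogonal basis. Since $\chi_s(x+g_i)=\chi_s(x)\chi_s(g_i)$, each is an
eigenvector of $A$, with eigenvalue
\[
\frac1\ell\sum_{i=1}^\ell\chi_s(g_i)=1-\frac{2k}{\ell},
\qquad\text{where } k=|\{i:s\cdot g_i=1\}|\equiv s\cdot(g_1+\dots+g_\ell)\pmod 2 .
\]
The generators of $H_\ell$ sum to zero, so there $k$ is always even. The
generators of $Q_\ell$ have a nonzero sum, so there $k$ is odd for half of all
$s$. Any coupling must therefore move half of the mass by at least $2/\ell$.
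\end{proof}

Call a word $i_1\cdots i_j$ \emph{closed} in a graph if
$g_{i_1}+\dots+g_{i_j}=0$, that is, if following it returns a walk to its
start.

\begin{lemma}[Closed walks]\label{lem:odd}
Every word that is closed in $Q_\ell$ is closed in $H_\ell$. For every
$j\ge0$, a uniformly random word of length $j$ is closed in $H_\ell$ but not
in $Q_\ell$ with probability at most $2^{1-\ell}$.
\end{lemma}

\begin{proof}
Let $N_i$ count the occurrences of letter $i$. The word sums to
$\sum_{i\le\ell}N_ie_i$ in $Q_\ell$ and to $\sum_{i<\ell}(N_i+N_\ell)e_i$ in
$H_\ell$. So it is closed in $Q_\ell$ exactly when the $N_i$ are all even, and
closed in $H_\ell$ exactly when they are all even or all odd.

It remains to bound the probability that they are all odd. Reveal
$N_1,\dots,N_{\ell-1}$ in turn. Given the earlier counts, $N_i$ is binomial
with $r=j-N_1-\dots-N_{i-1}$ trials and success probability
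$q=1/(\ell-i+1)\le1/2$. It is therefore odd with conditional probability
\[ \frac{1-(1-2q)^r}{2}\le\frac12 , \]
where $0^0=1$. Multiplying these $\ell-1$ bounds gives $2^{1-\ell}$.
\end{proof}

\section{Limits on Estimation from Moments}\label{sec:mom}

Lemma~\ref{lem:odd} already says that the moments of $Q_\ell$ and $H_\ell$ are
additively close. To make the error relative, we add mass at the eigenvalue
$1$.

\begin{definition}\label{def:pad}
Form $G_1$ from $Q_\ell$, and $G_2$ from $H_\ell$, by adding $2^\ell$ isolated
nodes, each with a self-loop of weight $1$. Let $p_1,p_2$ be their spectral
densities.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:mom}]
Take $\ell=\lfloor1/(2\e)\rfloor\ge2$. The added eigenvalues all equal
$1\in\Lambda$. By Lemma~\ref{lem:spec}, $p_2$ is supported on $\Lambda$, while
a quarter of the mass of $p_1$ is at distance $2/\ell$ from $\Lambda$. Hence
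$W_1(p_1,p_2)\ge1/(2\ell)\ge\e$.

The moments $m_j(Q_\ell)$ and $m_j(H_\ell)$ are the probabilities that a
random word of length $j$ is closed in the respective graph. In particular,
$m_j(p_1)=\frac12(1+m_j(Q_\ell))\ge\frac12$. By Lemma~\ref{lem:odd},
\[
0\le m_j(p_2)-m_j(p_1)=\frac{m_j(H_\ell)-m_j(Q_\ell)}{2}
\le2^{-\ell}\le2^{1-\ell}\,m_j(p_1).
\]
So we may take $\delta=2^{1-\ell}\le4\cdot2^{-1/(2\e)}$.
\end{proof}

\section{Limits on Estimation from Random Walks}\label{sec:walk}

For random walks we use $Q_\ell$ and $H_\ell$ without padding. Once the labels
are shuffled, a transcript reveals only which of its entries are equal, and
Lemma~\ref{lem:odd} controls each such equality.

\begin{definition}
Let $\cD_Q$ and $\cD_H$ be the distributions of the transcript of $m$ walks of
length $T$ in $Q_\ell$ and $H_\ell$, when the labeling is uniformly random and
independent of the walks.
\end{definition}

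\begin{lemma}\label{lem:tv}
$\dtv(\cD_Q,\cD_H)\le4(mT)^2\,2^{-\ell}$.
\end{lemma}

\begin{proof}
Run the walks in both graphs with the same starting nodes and the same random
letters. List the visited nodes as $u_1,\dots,u_M$ in $Q_\ell$ and
$v_1,\dots,v_M$ in $H_\ell$, where $M=m(T+1)\le2mT$. Call a pair of indices
$a<b$ \emph{bad} if exactly one of $u_a=u_b$ and $v_a=v_b$ holds.

Each pair is bad with probability at most $2^{1-\ell}$. If $a$ and $b$ belong
to the same walk, this is Lemma~\ref{lem:odd}, applied to the word between
them. If they belong to different walks, each of the two equalities has
probability $2^{-\ell}$, because the starting nodes are independent and
uniform. So a bad pair exists with probability at most
$\binom M2\,2^{1-\ell}\le4(mT)^2\,2^{-\ell}$.

If there is no bad pair, then $u_a\mapsto v_a$ is well defined and injective,
and we extend it to a permutation $\sigma$ of $\F_2^\ell$. Otherwise let
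$\sigma$ be the identity. Draw a uniform labeling $\pi$ independently of
everything so far. Label $H_\ell$ by $\pi$ and $Q_\ell$ by $\pi\circ\sigma$.
Conditioned on the walks, each of these labelings is uniform, so we have
coupled $\cD_Q$ with $\cD_H$. The two transcripts are identical unless a bad
pair exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
If $\e\ge1/6$, the claimed bound is less than $1$ and there is nothing to
prove. Otherwise take $\ell=\lceil1/(2\e)\rceil-1\ge3$, so that $Q_\ell$ and
$H_\ell$ are simple, unweighted, and regular. By Lemma~\ref{lem:spec},
$W_1(Q_\ell,H_\ell)\ge1/\ell>2\e$, so no output is correct for both graphs.
The event that the output is correct for $Q_\ell$ thus has probability greater
than $3/4$ under $\cD_Q$ and less than $1/4$ under $\cD_H$. The algorithm's
own randomness cannot increase total variation distance, so
$\dtv(\cD_Q,\cD_H)>1/2$. Lemma~\ref{lem:tv} now gives
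\[ (mT)^2>2^{\ell-3}\ge2^{1/(2\e)-4}, \]
and the theorem follows by taking square roots.
\end{proof}

\begin{remark}[Connected graphs]
Neither theorem asks for connectivity, but Theorem~\ref{thm:walk} also holds
for connected graphs, with $\frac16$ in place of $\frac14$. We may assume
$\e<1/8$, so that $\ell\ge4$. Work on $\F_2^{\ell-1}$ with the generators
$e_1,\dots,e_{\ell-1}$ and a last generator, which is $e_1+\dots+e_{\ell-2}$
in one graph and $e_1+\dots+e_{\ell-1}$ in the other. Both graphs are simple
and connected. Their generators sum to $e_{\ell-1}$ and to $0$, so the proof
of Lemma~\ref{lem:spec} applies unchanged. A word that is closed in exactly
one of them has $N_1,\dots,N_{\ell-2}$ all odd, which has probability at most
$2^{2-\ell}$ by the proof of Lemma~\ref{lem:odd}. A pair of indices from
different walks is also bad with probability at most $2^{2-\ell}$. The bound
in Lemma~\ref{lem:tv} therefore doubles, giving $(mT)^2>2^{1/(2\e)-5}$.
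\end{remark}

\end{document}
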